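\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Finite Time Stabilization of Coupled\\ First Order Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
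\maketitle

\begin{abstract}
\noindent
We study finite time stabilization for linear one-dimensional first-order hyperbolic systems that are coupled both at the boundary and in the interior. For systems without interior coupling, Kmit and Lyul'ko proved that robust stabilization is equivalent to acyclicity of the graph of the reflection matrix. We allow a full lower-order matrix and obtain a criterion of the same form, for a graph whose vertices are directed segments. For autonomous problems we prove a zero--one law: stabilization occurs either for all rescalings of the speeds or for almost none. We also extend the spectral criterion to coupled systems. Finally, for coefficients with arbitrary time dependence, we show that the optimal stabilization time is generically the supremum of the durations of the broken characteristics that carry a signal.
\end{abstract}

\section{Problem setting and main results}\label{sec:problem}

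Let $\Pi=[0,1]\times[0,\infty)$. We ask when all solutions to the coupled system
\begin{equation}\label{sys}
\partial_tu_j+a_j(x,t)\partial_xu_j+\sum_{k=1}^nb_{jk}(x,t)u_k=0,\quad (x,t)\in\Pi,\ j\le n,
\end{equation}
with the boundary and initial conditions
\begin{gather}
u_j(\al_j,t)=\sum_{k=1}^np_{jk}(t)u_k(\be_k,t),\quad t\ge0,\ j\le n,\label{bc}\\
u_j(x,0)=\vphi_j(x),\quad 0\le x\le1,\ j\le n,\label{ic}
\end{gather}
vanish after a finite time. The first $m$ components move to the right and the others to the left, where $0\le m\le n$. Accordingly, $(\al_j,\be_j)=(0,1)$ for $j\le m$ and $(\al_j,\be_j)=(1,0)$ for $j>m$. We put $\sigma_j=\be_j-\al_j$, $A=\diag(a_j)$, $B=(b_{jk})$, and $P=(p_{jk})$. The coefficients are real and satisfy
\begin{equation}\label{reg}
a_j\in BC^1(\Pi),\quad \inf_\Pi\sigma_ja_j>0,\quad b_{jk}\in BC(\Pi),\quad p_{jk}\in BC(\R_+).
\end{equation}
Here $BC$ is the space of bounded continuous functions, and $BC^1$ consists of the functions lying in $BC$ along with their first derivatives. The speeds $a_j$ may coincide or cross.

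Kmit and Lyul'ko \cite{KL21} treated the \emph{decoupled} case, in which $B$ is diagonal. For constant $P$ they proved that stabilization occurs for all $a_j$ and $b_{jj}$ exactly when the directed graph $G_P$ of the nonzero entries of $P$ is acyclic. Our aim is to remove the restriction on $B$, and to show that a much weaker form of robustness already forces the resulting criterion.

For $\vphi\in C_0^\infty(0,1)^n$ the problem has a unique \emph{continuous solution}, that is, a continuous function satisfying \eqref{bc}, \eqref{ic}, and the equations \eqref{sys} integrated along characteristics. The solution map extends by continuity to all $\vphi\in L^2(0,1)^n$ (Lemma~\ref{lem:rep}). As in \cite{KL18,KL21}, this defines the \emph{$L^2$-generalized solutions}. The next two definitions are those of \cite{KL21}, applied to \eqref{sys}.

\begin{defn}
The \emph{optimal stabilization time} $T_{opt}\in[0,\infty]$ is the infimum of those $T$ for which every $L^2$-generalized solution vanishes for $t>T$. The problem \eqref{sys}--\eqref{ic} is \emph{finite time stabilizable (FTS)} if $T_{opt}<\infty$.
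\end{defn}

\begin{defn}
The problem is \emph{robust FTS} if, with $P$ and the off-diagonal entries of $B$ kept fixed, it is FTS for all $a_j$ and $b_{jj}$ satisfying \eqref{reg}.
\end{defn}

We start with \emph{autonomous} problems, in which $A$, $B$, and $P$ do not depend on $t$. The solutions then form a $C_0$-semigroup $U(t)$ on $L^2(0,1)^n$, with generator
$$
\A v=-Av'-Bv,\qquad D(\A)=\Bigl\{v\in H^1(0,1)^n:\ v_j(\al_j)=\sum_kp_{jk}v_k(\be_k),\ j\le n\Bigr\}.
$$
The problem is \emph{superstable} if $\|U(t)\|=O(e^{-\ga t})$ for every $\ga>0$. We write $\tau_j=\int_0^1|a_j(x)|^{-1}dx$ for the travel times.

\begin{thm}\label{thm:spec}
For an autonomous problem the following statements are equivalent:

{\rm(i)} the problem is FTS;

{\rm(ii)} the problem is superstable;

{\rm(iii)} the spectrum of $\A$ is empty;

{\rm(iv)} $\A$ has at most finitely many eigenvalues.

\noindent If they hold, then $T_{opt}\le\tau_1+\dots+\tau_n$.
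\end{thm}

A robust criterion has to take into account where the interior coupling acts. For $j\ne k$ let
$$
E_{jk}=\{x\in(0,1):\ b_{jk}(x,t)\ne0\text{ for some }t\ge0\}.
$$
A \emph{segment} with index $j$ is a triple $(j,x,y)$ with $x,y\in[0,1]$ and $\sigma_j(y-x)>0$. Thus the $j$-th component can travel from $x$ to $y$. The directed graph $G_{P,B}$ has the segments as its vertices. It has an arrow from $(k,x,y)$ to $(j,x',y')$ in two cases:
\begin{itemize}
\item $j\ne k$ and $y=x'\in E_{jk}$ (an \emph{interior arrow});
\item $y=\be_k$, $x'=\al_j$, and $p_{jk}\not\equiv0$ (a \emph{boundary arrow}).
\end{itemize}
The graph is \emph{acyclic} if it has no closed walk, a loop being counted as one. For diagonal $B$, closed walks use only the segments $(j,\al_j,\be_j)$, so $G_{P,B}$ is acyclic exactly when $G_P$ is.

Call a function of $t\ge0$ \emph{recurrent} if either it is identically zero or the intervals on which it vanishes have bounded length. Constant, periodic, and almost periodic functions are recurrent. We say that the \emph{coupling is recurrent} if all functions $p_{jk}$ are recurrent, and so are all $b_{jk}(x,\cdot)$ with $j\ne k$ and $0<x<1$. The next two theorems are our main results.

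\begin{thm}\label{thm:comb}
Let the coupling be recurrent. Then the following statements are equivalent:

{\rm(i)} the problem \eqref{sys}--\eqref{ic} is robust FTS;

{\rm(ii)} $G_{P,B}$ is acyclic;

{\rm(iii)} $G_{P,B}$ has no cycle whose segments have pairwise distinct indices.

\noindent Even without recurrence, {\rm(ii)} implies {\rm(i)} and the bound
\begin{equation}\label{bound}
T_{opt}\le\sum_{j=1}^n\int_0^1\sup_{t\ge0}\frac1{|a_j(x,t)|}\,dx.
\end{equation}
\end{thm}

Condition (iii) says that none of finitely many systems of inequalities, each involving at most $n$ points of the sets $E_{jk}$, is solvable. In the autonomous case it is enough to test robustness on an $n$-parameter family of speeds, and on any part of this family that has positive measure.

\begin{thm}\label{thm:zero}
Consider an autonomous problem. Let $\Sigma$ be the set of all $s\in(0,\infty)^n$ for which the problem with the speeds $a_j(x)/s_j$ and the same $B$ and $P$ is FTS.

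{\rm(i)} If $G_{P,B}$ is acyclic, then $\Sigma=(0,\infty)^n$.

{\rm(ii)} Otherwise $\Sigma$ lies in the zero set of a nonzero real-analytic function on $\R^n$. In particular, $\Sigma$ is nowhere dense and has Lebesgue measure zero.
\end{thm}

If $B$ is constant or analytic in $x$, the criterion takes an algebraic form.

\begin{cor}\label{cor:alg}
Let the coupling be recurrent, and let each $E_{jk}$ be empty or dense in $(0,1)$. Define zero-one matrices $W_0$ and $W_1$ by
\begin{align*}
(W_0)_{jk}=1&\iff j\ne k,\ \sigma_j=\sigma_k,\text{ and }b_{jk}\not\equiv0,\\
(W_1)_{jk}=1&\iff p_{jk}\not\equiv0,\text{ or else }\sigma_j\ne\sigma_k\text{ and }b_{jk}\not\equiv0.
\end{align*}
Then the problem is robust FTS if and only if $(I_n+W_0)^{n-1}W_1$ is nilpotent.
\end{cor}

The last result requires nothing beyond \eqref{reg}. A \emph{broken characteristic} of duration $t$ consists of times $0=t_0<t_1<\dots<t_{l+1}=t$ and segments $(j_i,x_i,y_i)$, $0\le i\le l$, such that a solution of $\dot x=a_{j_i}(x,t)$ joins $(x_i,t_i)$ to $(y_i,t_{i+1})$. For each $i$ with $1\le i\le l$ we require one of the following:
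\begin{itemize}
\item $j_i\ne j_{i-1}$ and $x_i=y_{i-1}\in(0,1)$ (an \emph{interior break}, with factor $-b_{j_ij_{i-1}}(x_i,t_i)$);
\item $y_{i-1}=\be_{j_{i-1}}$ and $x_i=\al_{j_i}$ (a \emph{boundary break}, with factor $p_{j_ij_{i-1}}(t_i)$).
\end{itemize}
A broken characteristic is \emph{active} if all its factors are nonzero. Let $T^*\in(0,\infty]$ be the supremum of the durations of the active ones. It does not depend on the $b_{jj}$. For $d\in BC^1(\R_+)^n$, let $T_{opt}(d)$ be the optimal stabilization time of the problem in which $b_{jj}(x,t)$ is replaced by $b_{jj}(x,t)+d_j(t)$.

\begin{thm}\label{thm:time}
We have $T_{opt}(d)\le T^*$ for all $d$, and $T_{opt}(d)=T^*$ for all $d$ in a dense $G_\de$-subset of $BC^1(\R_+)^n$. Consequently:

{\rm(i)} the problem is FTS for all sufficiently small $d$ if and only if $T^*<\infty$;

{\rm(ii)} the problem is robust FTS if and only if $T^*<\infty$ for all speeds satisfying \eqref{reg}.
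\end{thm}

Section~\ref{sec:mot} compares these results with earlier work and shows by examples that their hypotheses are needed. Section~\ref{sec:criteria} contains the proofs. The longest one, that of Theorem~\ref{thm:zero}, is in Section~\ref{sec:zero}.

\section{Motivation and comments}\label{sec:mot}

\subsection{Motivation and related work}

Linearized balance laws, such as the reactor models in \cite{KL18}, usually have a nondiagonal matrix $B$. The general FTS criteria known to us for reflection boundary conditions assume that $B$ is diagonal. The spectral criterion goes back to Eltysheva \cite{Elt}. For diagonal $B$ and constant $P$, the equivalence of (i)--(iii) in Theorem~\ref{thm:spec}, the criterion in Theorem~\ref{thm:comb}, and Corollary~\ref{cor:alg} are results of \cite{KL21}. That paper also treats the class of all $P(t)$ with a prescribed zero pattern. Kmit \cite{K22} later characterized FTS for decoupled systems with nonlinear boundary conditions in terms of the iterates of a propagation operator. Lyul'ko \cite{L23} proved finite time stabilization for decoupled quasilinear systems with smoothing boundary conditions.

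Interior coupling has been studied as a perturbation of such problems. It can destroy the FTS property, while exponential stability survives if the coupling is small \cite{GPR,KL18,L23}. Theorems~\ref{thm:comb} and~\ref{thm:zero} determine the couplings, small or large, under which the property persists robustly. Control theory addresses a different question, in which one is free to design a control or a feedback, typically a nonlocal one; see \cite{CHOS,CN} and the survey \cite{HOs}.

Several ideas used below have precedents. For exponential stability of difference equations, the equivalence of local and global robustness with respect to the delays is the Hale--Silkowski theorem \cite[Chapter 9]{HVL}. Our proof of Theorem~\ref{thm:spec} follows the entire function method of Henry \cite{Henry} and of \cite{KL21}. (For general semigroups, superstability does not imply FTS \cite{CMP}.) Representations of solutions by sums over paths are classical; see \cite{Kac} for the telegraph equation and \cite{CMS} for nonautonomous difference equations. For $2\times2$-systems the support of the coupling is known to govern the minimal control time, which Hu and Olive \cite{HO} proved using Titchmarsh's convolution theorem. It also governs the distribution of resonances of Dirac operators \cite{IK}.

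The main difficulty in the coupled case is to exclude cancellations. In \cite{KL21} a shortest cycle of $G_P$ produces a nonzero principal minor of $P$. Here the cycles come in continuous families with weights of both signs. For Theorem~\ref{thm:zero} we isolate one such family by an exchange argument. We then show that its contribution is nonzero, using the Titchmarsh--Lions theorem in the plane.

\subsection{Further comments}

\subsubsection{About the position of the coupling}

Let $n=2$, $m=1$, and $P=0$. A cycle with distinct indices consists of segments $(1,x,y)$ and $(2,y,x)$ with $x\in E_{12}$, $y\in E_{21}$, and $x<y$. For recurrent coupling, the problem is therefore robust FTS exactly when $\sup E_{21}\le\inf E_{12}$. Hence no criterion can depend only on which entries of $B$ and $P$ are nonzero.

\subsubsection{About the exceptional speeds}

For a decoupled autonomous problem whose travel times have pairwise distinct subset sums, FTS already implies acyclicity. This follows from the expansion of the characteristic function in principal minors given in \cite{KL21}. Such a condition is not sufficient for coupled systems. Take any $\kappa_1>\kappa_2>\kappa_3>0$ and put
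$$
\vartheta=\frac{\kappa_1-\kappa_2}{\kappa_1-\kappa_3},\qquad h(\xi)=\min\Bigl\{\frac{\xi}{1-\vartheta},\frac{1-\xi}{\vartheta}\Bigr\}.
$$
Consider the problem
\begin{gather*}
\kappa_1\partial_tu_1+\partial_xu_1=0,\quad \kappa_2\partial_tu_2+\partial_xu_2=u_1,\quad \kappa_3\partial_tu_3+\partial_xu_3=u_2-h(x)u_1,\\
u_1(0,t)=u_3(1,t),\quad u_2(0,t)=u_3(0,t)=0.
\end{gather*}
The segments $(1,0,\frac12)$ and $(3,\frac12,1)$ form a cycle. An eigenfunction $v$ must satisfy
$$
v_3(1)=v_1(0)\Bigl(\iint_{0<x<y<1}e^{-\la(\kappa_1x+\kappa_2(y-x)+\kappa_3(1-y))}dx\,dy-\int_0^1h(\xi)e^{-\la(\kappa_1\xi+\kappa_3(1-\xi))}d\xi\Bigr).
$$
The substitution $\xi=\vartheta x+(1-\vartheta)y$, $\eta=y-x$ has Jacobian $1$ and maps the triangle onto $\{0<\eta<h(\xi)\}$. So the two integrals are equal, $v_1(0)=0$, and $v=0$. By Theorem~\ref{thm:spec} the problem is FTS. Thus the set $\Sigma$ in Theorem~\ref{thm:zero}(ii) can be nonempty, whatever the arithmetic nature of the travel times.

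\subsubsection{About the dependence on time}

Consider one equation with $m=1$ and $u(0,t)=p(t)u(1,t)$, where $p\not\equiv0$. The graph has a loop. If $p$ is any function that is not recurrent, then the problem is robust FTS, because $p$ vanishes on an interval longer than the travel time. Hence recurrence cannot be dropped from Theorem~\ref{thm:comb}.

Next let $p$ be $2$-periodic and vanish on $[\frac12,2]$. For all speeds close to $1$, two consecutive breaks cannot both have nonzero factors, so the problem is FTS. Hence Theorem~\ref{thm:zero} does not extend to periodic coefficients.

Constant vectors $d$ do not suffice in Theorem~\ref{thm:time}. Let $m=n=2$, $A=I_2$, $B=0$, and
$$
P_0=\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\qquad P_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad P(t)=\sin^2(\pi t)\,P_{\lfloor t\rfloor\bmod2}.
$$
Then $T^*=\infty$. But $P_0EP_1EP_0=0$ for every diagonal matrix $E$, so the problem is FTS for every constant $d$. For autonomous coupled problems, we do not know whether constant shifts of the $b_{jj}$ can replace the rescalings in Theorem~\ref{thm:zero}.

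\subsubsection{About the optimal time}

Let $B$ be diagonal, $P$ constant, $G_P$ acyclic, and $a_j=a_j(x)$. Then $T^*$ is the largest sum of travel times along a directed path of $G_P$, a single vertex being counted as a path. By Theorem~\ref{thm:time} this is the generic value of $T_{opt}$, for paths of any length. In \cite[Corollary 1.9]{KL21} an equality is stated when all paths have at most three vertices, and an upper bound otherwise, with the maximum taken over the paths with the most vertices.

Two qualifications of that statement are needed. First, all paths must be admitted, since an isolated slow component may survive longest. Second, equality can fail for particular coefficients. If $m=n=4$, $A=I_4$, $B=0$, and the only nonzero entries of $P$ are $p_{21}=p_{31}=p_{42}=-p_{43}=1$, then $T_{opt}=2$ and $T^*=3$.

The chain $p_{j+1,j}=1$, with all other entries of $P$ and $B$ equal to zero, attains both \eqref{bound} and the bound in Theorem~\ref{thm:spec}.

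\section{Stabilization criteria}\label{sec:criteria}

\subsection{Preliminary statements}

Fix $j\le n$, $0<x<1$, and $t>0$. Let $\Gamma=\Gamma(j,x,t)$ be the set of broken characteristics of duration $t$ whose last segment has index $j$ and ends at $x$. The \emph{pattern} of $\ga\in\Gamma$ is its sequence of indices together with the kinds of its breaks. Tracing $\ga$ backwards, we see that it is determined by its pattern and the times of its interior breaks. Thus $\Gamma$ is a countable disjoint union of Borel subsets of Euclidean spaces. We denote by $d\ga$ the Lebesgue measure on each of them, which is a unit mass if there is no interior break.

Put $\iota_\ga(t')=j_i$ for $t_i<t'\le t_{i+1}$. Let $w(\ga)$ be the product of the factors of all breaks and of $\exp(-\int_0^tb_{\iota_\ga\iota_\ga}\,dt')$, the integral being taken along $\ga$. Then $\ga$ is active exactly when $w(\ga)\ne0$.

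\begin{lemma}\label{lem:rep}
For $\vphi\in C_0^\infty(0,1)^n$ the problem \eqref{sys}--\eqref{ic} has a unique continuous solution. It satisfies $\|u(\cdot,t)\|_{L^2}\le Ce^{Ct}\|\vphi\|_{L^2}$. Moreover, $w\in L^1(\Gamma)$ and
\begin{equation}\label{rep}
u_j(x,t)=\int_\Gamma w(\ga)\,\vphi_{j_0}(x_0)\,d\ga,
\end{equation}
where $j_0$ and $x_0$ are the initial index and the initial point of $\ga$.
\end{lemma}

\begin{proof}
Let $\chi(t')$, $\underline t\le t'\le t$, be the $j$-th characteristic through $(x,t)$, traced backwards until it meets the initial line or the side $x=\al_j$. Put $c(t')=\exp(-\int_{t'}^tb_{jj}(\chi(\eta),\eta)\,d\eta)$. The integrated problem reads $u=u^0+Ru+Ju$, where
\begin{gather*}
u^0_j=1_{\{\underline t=0\}}\,c(0)\vphi_j(\chi(0)),\qquad
(Ru)_j=1_{\{\underline t>0\}}\,c(\underline t)\sum_kp_{jk}(\underline t)u_k(\be_k,\underline t),\\
(Ju)_j=-\sum_{k\ne j}\int_{\underline t}^tc(t')\,(b_{jk}u_k)(\chi(t'),t')\,dt'.
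\end{gather*}
Let $M$ bound all $|a_j|$, $|b_{jk}|$, and $|p_{jk}|$, and put $\rho_j(x)=e^{C_1|x-\al_j|}$. On the bounded Borel functions on $[0,1]\times[0,T]$ use the norm $\max_j\sup e^{-C_2t}\rho_j|u_j|$. If $\underline t>0$, then $|x-\al_j|\le M(t-\underline t)$. Hence for $C_2>M+C_1M$ we get
$$
\|R\|\le nMe^{-C_1},\qquad \|J\|\le\frac{nMe^{C_1}}{C_2-M}.
$$
Choosing first $C_1$ and then $C_2$ large makes $R+J$ a contraction. The continuous functions vanishing at $(0,0)$ and $(1,0)$ form a closed invariant subspace containing $u^0$. So $u=\sum_{l\ge0}(R+J)^lu^0$ is the unique continuous solution.

Written out, the $l$-th term of this series is the part of \eqref{rep} that comes from broken characteristics with $l$ breaks. The same estimates hold if all factors are replaced by their absolute values and all $\vphi_k$ by $1$. This gives $w\in L^1(\Gamma)$.

Finally, the derivative of $\rho_ju_j^2$ along the $j$-th characteristics is $O(|u|^2)$. Integration shows that $\mathcal E(t)=\sum_j\int_0^1\rho_ju_j^2\,dx$ satisfies
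$$
\mathcal E(t)\le\mathcal E(0)+C\int_0^t\mathcal E\,dt'+\sum_j\int_0^t\Bigl[(|a_j|u_j^2)(\al_j,t')-e^{C_1}(|a_j|u_j^2)(\be_j,t')\Bigr]dt'.
$$
By \eqref{bc} the last sum is nonpositive for large $C_1$, and Gronwall's lemma applies.
\end{proof}

\subsection{Spectral criterion: Proof of Theorem \ref{thm:spec}}\label{sec:spec}

Write the boundary conditions as $M_0v(0)+M_1v(1)=0$, the $j$-th row being $v_j(\al_j)-\sum_kp_{jk}v_k(\be_k)$. Let $\Phi(x,y)$ be the transition matrix of $Av'+(\la+B)v=0$, and put
$$
N=M_0+M_1\Phi(1,0),\qquad \Delta(\la)=\det N.
$$
The function $\Delta$ is entire of exponential type, and its zeros are the eigenvalues of $\A$. If $\Delta(\la)\ne0$, then $(\la-\A)^{-1}$ is the integral operator with kernel
\begin{equation}\label{green}
g(x,y)=\bigl[1_{\{y<x\}}\Phi(x,y)-\Phi(x,0)N^{-1}M_1\Phi(1,y)\bigr]A(y)^{-1}.
\end{equation}
An eigenfunction $v$ yields the solution $e^{\la t}v$. Hence (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). It remains to derive the bound on $T_{opt}$ from (iv).

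The minors of order $q$ of $\Phi(x,y)$ are the entries of its $q$-th exterior power. This power solves a linear system whose matrix is the sum of a bounded matrix independent of $\la$ and the diagonal matrix with entries $-\la\sum_{j\in V}1/a_j$, $|V|=q$. By Gronwall's lemma, for $y\le x$ every minor of $\Phi(x,y)$ is bounded by
\begin{equation}\label{minor}
C\exp\Bigl(|\Re\la|\sum_{j:\ \sigma_j\Re\la<0}\ \int_y^x\frac{d\xi}{|a_j(\xi)|}\Bigr).
\end{equation}
By the Cauchy--Binet formula, $\Delta$ is a fixed linear combination of minors of $\Phi(1,0)$, the empty minor being $1$.

Assume (iv). By Hadamard's theorem, $\Delta(\la)$ is a polynomial times $e^{c\la}$. The number $c$ is real because $\Delta$ is real on $\R$. By \eqref{minor}, $\Delta$ is bounded on the imaginary axis, so the polynomial is constant. Applying \eqref{minor} as $\la\to+\infty$, we obtain
\begin{equation}\label{exp}
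\Delta(\la)=\Delta(0)e^{c\la},\qquad \Delta(0)\ne0,\qquad c\le\sum_{j>m}\tau_j.
\end{equation}

To estimate $g(x,y)$ for $x\ne y$, let $0=\xi_0<\xi_1<\xi_2<\xi_3=1$ with $\{\xi_1,\xi_2\}=\{x,y\}$. Let $v^i$ be the value at $\xi_i$ of a fixed column of $g(\cdot,y)$, taking the limit from the right at $y$. Then
$$
v^i-\Phi(\xi_i,\xi_{i-1})v^{i-1}=f^i\quad(i=1,2,3),\qquad M_0v^0+M_1v^3=0,
$$
where each $f^i$ is zero or a column of $A(y)^{-1}$. This $4n\times4n$-system has determinant $\pm\Delta(\la)$. The three blocks $\Phi(\xi_i,\xi_{i-1})$ occupy disjoint rows and disjoint columns, and all other entries are constants. Expanding the determinant of a sum of two matrices, we see that each cofactor is a fixed linear combination of products of three minors, one from each block. By Cramer's rule, \eqref{minor}, and \eqref{exp}, the resolvent is bounded in every vertical strip, and
\begin{equation}\label{res}
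\|(\la-\A)^{-1}\|\le Ce^{(\tau_1+\dots+\tau_n)|\Re\la|}\quad\text{for }\Re\la\le0.
\end{equation}

If $\omega$ exceeds the growth bound of $U$ and $\omega_1>\omega$, the Laplace inversion formula gives
$$
U(t)(\omega_1-\A)^{-2}=\frac1{2\pi i}\int_{\Re\la=\omega}e^{\la t}(\la-\A)^{-1}\frac{d\la}{(\omega_1-\la)^2}.
$$
We may move the line of integration arbitrarily far to the left. By \eqref{res}, the integral vanishes for $t>\tau_1+\dots+\tau_n$. Since $(\omega_1-\A)^{-2}$ has dense range, $U(t)=0$ for these $t$.\qed

\subsection{Optimal time: Proof of Theorem \ref{thm:time}}

By \eqref{rep}, the solution of the perturbed problem has the value
\begin{equation}\label{Fd}
F(d)=\int_\Gamma e^{-\langle d,\ga\rangle}\,d\mu(\ga),\qquad
\langle d,\ga\rangle=\int_0^td_{\iota_\ga(t')}(t')\,dt',\qquad d\mu=w(\ga)\vphi_{j_0}(x_0)\,d\ga,
\end{equation}
in its $j$-th component at $(x,t)$. If $t>T^*$, then $w=0$. Hence $T_{opt}(d)\le T^*$.

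Now fix $T<T^*$ and an active broken characteristic of duration $t>T$. Shortening its last segment, we may assume that it ends at an interior point. The characteristics are transversal to the sides of $\Pi$, and the coefficients are continuous. So a small change of the initial point, with the times of interior breaks fixed, preserves the pattern and the activity. We may therefore also assume that $x_0\in(0,1)$.

Let $\Gamma(j,x,t)$ be the set containing the resulting broken characteristic, and choose $\vphi\in C_0^\infty(0,1)^n$ with $\vphi_{j_0}(x_0)\ne0$. When we trace backwards from $(x,t)$, small changes of the times of interior breaks preserve the pattern and the condition $w\,\vphi_{j_0}(x_0)\ne0$. Hence the finite signed measure $\mu$ in \eqref{Fd} is nonzero.

The function $\iota_\ga$ alone determines $\ga\in\Gamma$. Indeed, follow the current characteristic backwards until it reaches the boundary of $\Pi$ or $\iota_\ga$ changes its value. If this happens at a positive time, there is a break. Its kind is determined by the position, and the next index by $\iota_\ga$.

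Choose $d^1,d^2,\ldots\in BC^1(\R_+)^n$ whose restrictions are dense in $C([0,t])^n$. Then $\ga\mapsto(\langle d^i,\ga\rangle)_{i\ge1}$ is an injective Borel map into a product of compact intervals. Such a map takes Borel sets to Borel sets, so the image of $\mu$ is a nonzero measure. If $F$ vanished identically, differentiation at $d=0$ would show that all moments of this measure are zero. This contradicts the Stone--Weierstrass theorem. Thus $F\not\equiv0$.

Since $F$ is continuous, and analytic on every line, the set $\{F\ne0\}$ is open and dense. On this set $T_{opt}(d)\ge t>T$. Now let $T$ run through a sequence increasing to $T^*$ and apply Baire's theorem. Statements (i) and (ii) follow at once.\qed

\subsection{Combinatorial criterion: Proof of Theorem \ref{thm:comb}}

The arrows entering a segment $(j,x,y)$ depend only on $(j,x)$, and those leaving it depend only on $(j,y)$. Furthermore,
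\begin{equation}\label{swap}
\begin{array}{c}
\text{if $(j,x,y)$ and $(j,x',y')$ are segments,}\\
\text{then so is at least one of $(j,x,y')$ and $(j,x',y)$,}
\end{array}
\end{equation}
because $(y'-x)+(y-x')=(y-x)+(y'-x')$.

\begin{lemma}\label{lem:short}
Suppose that an index $j$ occurs twice on a closed walk in $G_{P,B}$. Then one of the two arcs between these occurrences can be replaced by a single segment with index $j$ so that the result is a closed walk.
\end{lemma}

\begin{proof}
By \eqref{swap} we can label the two occurrences $(j,x,y)$ and $(j,x',y')$ so that $(j,x,y')$ is a segment. Substitute it for the arc leading from the first to the second, ends included.
\end{proof}

Repeated use of the lemma proves that (ii) and (iii) are equivalent. We now compare (ii) with (i).

\emph{Sufficiency.} Let $G_{P,B}$ be acyclic. The segments of an active broken characteristic form a walk in $G_{P,B}$. Suppose that $(j,x,y)$ precedes $(j,x',y')$ on this walk. If $(j,x',y)$ were a segment, it would close the part of the walk between them. Hence $\sigma_j(x'-y)\ge0$, which means that the segments with index $j$ do not overlap. The total time spent on them is at most the $j$-th summand in \eqref{bound}. So $T^*$ is bounded by the right hand side of \eqref{bound}, and Theorem~\ref{thm:time} applies. Recurrence was not used.

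\emph{Necessity.} Suppose that $G_{P,B}$ has a closed walk, and repeat it periodically to obtain segments $(j_i,x_i,y_i)$, $i\ge0$. Its arrows correspond to finitely many nonzero recurrent functions $p_{jk}$ and $b_{jk}(x,\cdot)$. There is $L$ such that none of them vanishes on a whole interval of length $L$. Put $t_0=0$. For $i\ge1$ choose $t_i\in[t_{i-1}+1,t_{i-1}+1+L]$ at which the function of the arrow entering the $i$-th segment is nonzero.

Take $0<a<\min_i|y_i-x_i|/(1+L)$ and a nonnegative $\psi\in C_0^\infty(0,1)$ with integral $1$. Define
$$
a_j(t)=\sigma_j\Bigl(a+\sum_{i:\ j_i=j}\bigl[\,|y_i-x_i|-a(t_{i+1}-t_i)\bigr]\psi(t-t_i)\Bigr).
$$
The numbers in square brackets lie in $(0,1)$, so these speeds satisfy \eqref{reg}. Moreover, $\int_{t_i}^{t_{i+1}}a_{j_i}\,dt=y_i-x_i$. We thus have active broken characteristics of arbitrarily long duration. By Theorem~\ref{thm:time} the problem is not robust FTS.\qed

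\subsection{Rescaling the speeds: Proof of Theorem \ref{thm:zero}}\label{sec:zero}

Part (i) follows from Theorem~\ref{thm:comb}. For part (ii), let the problem be autonomous and let $G_{P,B}$ have a closed walk. Denote by $r$ the least number of interior arrows on a closed walk, and call the closed walks that attain it \emph{minimal cycles}. Note that $r\ge1$ exactly when $G_P$ is acyclic.

\subsubsection{Minimal cycles}

In this subsection we assume that $r\ge1$. Then a minimal cycle has pairwise distinct indices. Otherwise the arc removed in Lemma~\ref{lem:short} would, by minimality, contain only boundary arrows, and it would give a closed walk in $G_P$.

The \emph{type} $c$ of a minimal cycle is the cyclic sequence of its indices together with the kinds of its arrows. There are finitely many types. Let $V(c)$ be the set of indices of $c$, and let $I(c)\subset V(c)$ consist of the $r$ indices that are entered by interior arrows.

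\begin{lemma}\label{lem:type}
Minimal cycles with the same set of indices have the same type.
\end{lemma}

\begin{proof}
Let the cycles $C$ and $C'$ have segments $(j,x_j,y_j)$ and $(j,x'_j,y'_j)$, $j\in V$. Put
$$
X=\{j\in V:\ (j,x_j,y'_j)\text{ is a segment}\},\qquad Y=\{j\in V:\ (j,x'_j,y_j)\text{ is a segment}\}.
$$
By \eqref{swap}, $X\cup Y=V$. For $k\ne j$ let $\de(k,j)$ be the number of interior arrows on the arc of $C$ from $k$ to $j$, and define $\de'$ in the same way for $C'$. Then $\de(k,j)+\de(j,k)=\de'(k,j)+\de'(j,k)=r$.

For distinct $k\in Y$ and $j\in X$ we form a closed walk as follows. Start with $(k,x'_k,y_k)$, follow $C$ up to the index $j$, use $(j,x_j,y'_j)$, and return along $C'$. This walk has $\de(k,j)+\de'(j,k)\ge r$ interior arrows. Therefore
\begin{equation}\label{dist}
\de'(k,j)\le\de(k,j)\quad\text{and}\quad\de(j,k)\le\de'(j,k)\qquad(k\in Y,\ j\in X,\ k\ne j).
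\end{equation}

\emph{Step 1: the boundary arrows agree.} If $k\to j$ is a boundary arrow of $C$, then $y_k=\be_k$ and $x_j=\al_j$. Hence $k\in Y$ and $j\in X$, and \eqref{dist} gives $\de'(k,j)=0$. Since $r\ge1$, the relation $\de(k,j)=0$ is a strict partial order on $V$, and its covering pairs are the boundary arrows of $C$. We have shown that this order is contained in the corresponding order for $C'$. By symmetry the two orders coincide, and so do their covering pairs.

Deleting the interior arrows therefore splits both cycles into the same $r$ ordered \emph{blocks} of indices. For indices in different blocks, $\de$ and $\de'$ are the directed distances between these blocks along $C$ and $C'$. It remains to compare the cyclic orders of the blocks, and we may assume that $r\ge2$.

\emph{Step 2: $X$ and $Y$ are nonempty.} If there is a boundary arrow, this was shown in Step 1. Otherwise let $\bar x$ be the largest endpoint of a segment of $C$ or $C'$. By symmetry assume that it occurs on $C$. Then $C$ has an arrow $k\to j$ with $y_k=x_j=\bar x$, $\sigma_k=1$, and $\sigma_j=-1$. Since $x'_k<y'_k\le\bar x$ and $y'_j<x'_j\le\bar x$, we get $k\in Y$ and $j\in X$.

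\emph{Step 3: the interior arrows agree.} Label each block with one of the sets $X$, $Y$ that it meets. By Step 2, and since $r\ge2$, this can be done so that both labels occur. Cut $C$ at each arrow leading from an $X$-block to a $Y$-block. We obtain strings of blocks of the form
$$
Y_p,\dots,Y_1,X_1,\dots,X_q\qquad(p,q\ge1).
$$
By \eqref{dist}, $\de'(Y_1,X_i)\le i$ for $i\le q$. These distances are distinct positive integers, so $\de'(Y_1,X_i)=i$. In the same way $\de'(Y_i,X_1)=i$ for $i\le p$. Thus each string occurs consecutively in $C'$.

Every remaining interior arrow of $C'$ leads from the end of a string to the beginning of a string, hence from an $X$-block to a $Y$-block. By the second inequality in \eqref{dist}, these two blocks are consecutive in $C$ as well.
\end{proof}

The cycles of type $c$ are parametrized by the positions $\xi=(\xi_j)_{j\in I(c)}\in(0,1)^{I(c)}$ of their interior arrows. Let $j^-$ and $j^+$ be the predecessor and the successor of $j$ in $c$. We put $x_j=\xi_j$ if $j\in I(c)$ and $x_j=\al_j$ otherwise. Likewise $y_j=\xi_{j^+}$ if $j^+\in I(c)$ and $y_j=\be_j$ otherwise. Define $\ell(\xi)\in\R^n$ and a weight $f_c(\xi)$ by
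$$
\ell_j=\begin{cases}\displaystyle\int_{x_j}^{y_j}\frac{dx}{a_j(x)},&j\in V(c),\\ 0,&j\notin V(c),\end{cases}
\qquad
f_c=\prod_{j\in I(c)}\frac{-b_{jj^-}(\xi_j)}{|a_j(\xi_j)|}\prod_{j\in V(c)\setminus I(c)}p_{jj^-}.
$$
The vectors $\xi$ that give cycles of type $c$ form the nonempty open set
$$
\Omega_c=\{\xi:\ f_c(\xi)\ne0\text{ and }\ell_j(\xi)>0\text{ for all }j\in V(c)\}.
$$
Let $\mu_c$ be the image of $1_{\Omega_c}f_c\,d\xi$ under the map $\ell$. It is a compactly supported signed measure on $\R^n$.

We use the Titchmarsh--Lions theorem \cite[Theorem 4.3.3]{Hor}: for compactly supported distributions $\nu,\nu'$ on a Euclidean space,
\begin{equation}\label{TL}
\conv\supp(\nu*\nu')=\conv\supp\nu+\conv\supp\nu'.
\end{equation}

\begin{lemma}\label{lem:mu}
For every type $c$ of a minimal cycle, $\mu_c\ne0$.
\end{lemma}

\begin{proof}
\emph{Case 1: $c$ has a boundary arrow.} The segment following this arrow has a known initial point. The initial point of any segment, together with $\ell_j$, determines its endpoint and hence the next initial point. So the continuous map $\xi\mapsto\ell$ is injective, and $\mu_c\ne0$.

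\emph{Case 2: all arrows are interior.} Then $r\ge2$ and both directions occur. Rename the indices $1,\dots,r$ so that the $i$-th segment runs from $\xi_i$ to $\xi_{i+1}$, where $\xi_{r+1}=\xi_1$, and so that $\sigma_r=1$ and $\sigma_1=-1$. We have $f_c=\prod_if_i(\xi_i)$ with continuous $f_i$. In terms of the increasing functions $\theta_i(x)=\int_0^x|a_i|^{-1}$,
\begin{equation}\label{ell}
\ell_1=\theta_1(\xi_1)-\theta_1(\xi_2),\qquad \ell_r=\theta_r(\xi_1)-\theta_r(\xi_r).
\end{equation}
The vector $\ell'=(\ell_2,\dots,\ell_{r-1})$, which is absent for $r=2$, depends only on $\xi'=(\xi_2,\dots,\xi_r)$.

Let $O\subset(0,1)^{r-1}$ be the open set of those $\xi'$ for which $f'(\xi'):=\prod_{i\ge2}f_i(\xi_i)\ne0$ and all entries of $\ell'$ are positive. Each of the latter conditions has the form $\xi_i<\xi_{i+1}$ or $\xi_i>\xi_{i+1}$. Hence $O$ is closed under coordinatewise minima. Put
$$
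z_1=\sup\{x\in(0,1):\ f_1(x)\ne0\},\qquad z_2=\inf_O\xi_2,\qquad z_r=\inf_O\xi_r.
$$
Since $\Omega_c\ne\varnothing$, we have $z_1>z_2$ and $z_1>z_r$. Since $O$ is closed under minima, the open sets
$$
O_k=\{\xi'\in O:\ \xi_2<z_2+1/k,\ \xi_r<z_r+1/k\},\qquad k=1,2,\dots,
$$
are nonempty. As in Case 1, the map $\xi'\mapsto(\xi_2,\ell')$ is injective. So each function
$$
F_k(\eta,\zeta)=\int_{O_k}f'(\xi')\,e^{-\eta\xi_2-\zeta\cdot\ell'}\,d\xi',\qquad(\eta,\zeta)\in\R\times\R^{r-2},
$$
is the Laplace transform of a nonzero compactly supported measure, and its zero set has measure zero. Fix $(\eta,\zeta)$ at which all $F_k$ are nonzero.

We define two measures on $\R^2$. Let $\nu$ be the image of $f_1\,d\xi_1$ under $\xi_1\mapsto(\theta_1(\xi_1),\theta_r(\xi_1))$. Let $\nu'$ be the image of $1_Of'e^{-\zeta\cdot\ell'}d\xi'$ under $\xi'\mapsto-(\theta_1(\xi_2),\theta_r(\xi_r))$. Put
$$
q=(\theta_1(z_1),\theta_r(z_1)),\qquad q'=-(\theta_1(z_2),\theta_r(z_r)),\qquad Q=(-\infty,0]^2.
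$$
Then $q\in\supp\nu\subset q+Q$ and $\supp\nu'\subset q'+Q$. The number $F_k(\eta,\zeta)\ne0$ is the $\nu'$-integral of a bounded function over a rectangle, and these rectangles shrink to $q'$ as $k\to\infty$. Hence $q'\in\supp\nu'$.

By \eqref{TL}, $q+q'$ lies in the convex hull of $\supp(\nu*\nu')$. This support is contained in $q+q'+Q$, of which $q+q'$ is an extreme point. Therefore $q+q'\in\supp(\nu*\nu')$. Both coordinates of $q+q'$ are positive, so $\nu*\nu'$ does not vanish on $(0,\infty)^2$. By \eqref{ell}, the restriction of $\nu*\nu'$ to $(0,\infty)^2$ is the image of $e^{-\zeta\cdot\ell'}\mu_c$ under $\ell\mapsto(\ell_1,\ell_r)$. Thus $\mu_c\ne0$.
\end{proof}

\begin{lemma}\label{lem:sum}
The function
$$
\Psi(s)=\sum_c\ \prod_{j\in I(c)}s_j\int e^{-s\cdot\ell}\,d\mu_c(\ell),
$$
where $c$ runs over the types of minimal cycles, is not identically zero on $(0,\infty)^n$.
\end{lemma}

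\begin{proof}
The entire function $\Psi$ is the Laplace transform of the compactly supported distribution $\sum_c\partial^{I(c)}\mu_c$, where $\partial^I=\prod_{j\in I}\partial/\partial\ell_j$. Suppose that this distribution is zero. Choose $c$ with $|V(c)|$ largest, and let $Z=\{\ell\in\R^n:\ \ell_j>0\text{ for }j\in V(c)\}$.

By Lemma~\ref{lem:type}, every other type $c'$ misses some index $j\in V(c)$. So $\mu_{c'}$ is supported in a hyperplane $\ell_j=0$, which is disjoint from $Z$. Hence $\partial^{I(c)}\mu_c=0$ in $Z$. A distribution on $Z$ that vanishes for large $\ell_j$ and is annihilated by $\partial/\partial\ell_j$ is zero. Removing the derivatives one at a time, we get $\mu_c=0$ in $Z$. Since $\mu_c$ is concentrated on $Z$, this contradicts Lemma~\ref{lem:mu}.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:zero}(ii)}

We no longer assume that $r\ge1$. Let $S=\diag(s_1,\dots,s_n)$, and define $\Phi$, $N$, $\Delta=\Delta(\la,s,\eps)$, and $g=g_\eps$ as in Section~\ref{sec:spec} for the equation
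$$
Av'+S(\la+\eps B)v=0.
$$
For $\eps=1$ this is the eigenvalue equation of the problem with the speeds $a_j/s_j$. The function $\Delta$ is entire on $\CC^{n+2}$, and
\begin{equation}\label{scale}
\Delta(\la,s,\eps)=\Delta(\la/\eps,\eps s,1)\quad\text{for }\eps\ne0.
\end{equation}
Put $H=\Delta\,\partial_\la^2\Delta-(\partial_\la\Delta)^2$. By \eqref{exp}, $H(\la,s,1)=0$ for all $\la$ and all $s\in\Sigma$. It thus suffices to find a real $\la$ with $H(\la,\cdot,1)\not\equiv0$ on $\R^n$. Suppose that there is none. By analyticity and \eqref{scale},
\begin{equation}\label{H0}
H\equiv0\quad\text{on }\CC^{n+2}.
\end{equation}

\emph{Step 1: $r\ge1$.} This step adapts the argument of \cite{KL21}. For $s\in(0,\infty)^n$ we have
$$
\Delta(\la,s,0)=\exp\Bigl(\la\sum_{j>m}s_j\tau_j\Bigr)\det\bigl(I_n-P\diag(e^{-\la s_1\tau_1},\dots,e^{-\la s_n\tau_n})\bigr).
$$
The last determinant tends to $1$ as $\la\to+\infty$. By \eqref{H0} it is a constant multiple of an exponential in $\la$, so it equals $1$. Since $s$ is arbitrary, the polynomial $\det(I_n-P\diag(z_1,\dots,z_n))$ is identically $1$. Hence all principal minors of $P$ vanish. If $G_P$ had a cycle, a shortest one would give the only nonzero term in the principal minor on its vertices. So $G_P$ is acyclic and $r\ge1$.

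\emph{Step 2: expansion in $\eps$.} Fix $s\in(0,\infty)^n$. Since $\Delta(\la,s,0)\ne0$, for small $\eps$ we have
$$
\log\frac{\Delta(\la,s,\eps)}{\Delta(\la,s,0)}=\sum_{q\ge1}\eps^qL_q(\la),
$$
locally uniformly in $\la$. By \eqref{H0}, each $L_q$ is an affine function of $\la$.

Variation of constants gives $\partial_\eps\Phi(1,0)=-\int_0^1\Phi(1,y)A(y)^{-1}SB(y)\Phi(y,0)\,dy$. Together with \eqref{green} this yields
$$
\partial_\eps\log\Delta=\tr\bigl(N^{-1}M_1\partial_\eps\Phi(1,0)\bigr)=\int_0^1\tr\bigl(g_\eps(y,y)SB(y)\bigr)dy.
$$
For $0<y<1$ the difference $g_\eps(\cdot,y)-g_0(\cdot,y)$ is continuous and satisfies the boundary conditions. The operator $A\,d/dx+\la S$ maps it to $-\eps SBg_\eps(\cdot,y)$. Hence, for all $x$, including $x=y$,
$$
g_\eps(x,y)=g_0(x,y)+\eps\int_0^1K(x,\xi)g_\eps(\xi,y)\,d\xi,\qquad K(x,\xi)=-g_0(x,\xi)SB(\xi).
$$
Iterating this equation, we find that
\begin{equation}\label{trace}
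L_q(\la)=-\frac1q\int_{(0,1)^q}\tr\bigl[K(\xi_1,\xi_q)K(\xi_q,\xi_{q-1})\cdots K(\xi_2,\xi_1)\bigr]d\xi.
\end{equation}
For $q=1$ the integrand is $\tr K(\xi_1,\xi_1)$.

\emph{Step 3: the coefficient $L_r$.} Give each segment $(i,\xi,\eta)$ the weight $\exp(-\la s_i\int_\xi^\eta dx/a_i)$, and each boundary arrow the corresponding entry of $P$. The weight of a walk is the product of these weights. The equation with $\eps=0$ is diagonal. Solving it shows that, for distinct $x,y\in(0,1)$, the number $|a_k(y)|\,(g_0)_{jk}(x,y)$ is the total weight of the walks without interior arrows that start at $y$ with index $k$ and end at $x$ with index $j$. There are finitely many such walks, because $G_P$ is acyclic. For $x=y$, the convention in \eqref{green} adds $1$ if $j=k>m$. This affects only $L_1$, and only by a constant independent of $\la$.

Insert this description into \eqref{trace} with $q=r$. The trace becomes a sum over closed chains of segments. They are linked by boundary arrows and by $r$ further links, which carry factors $-s_jb_{jk}(\xi_i)/|a_j(\xi_i)|$.

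No nonzero term contains such a link with $j=k$. Indeed, a chain all of whose links are of this kind moves in one direction and cannot close. In any other chain, merging the adjacent segments at all such links would leave a closed walk in $G_{P,B}$ with fewer than $r$ interior arrows.

The nonzero terms are therefore the minimal cycles. Each is counted $r$ times, according to which of its interior arrows is placed at $\xi_1$. Thus
$$
L_r(\la)=\mathrm{const}-\sum_c\ \prod_{j\in I(c)}s_j\int e^{-\la s\cdot\ell}\,d\mu_c(\ell).
$$
The sum tends to zero as $\la\to+\infty$, by dominated convergence. It is affine in $\la$ by Step 2, so it vanishes identically. Taking $\la=1$ gives $\Psi(s)=0$ for every $s\in(0,\infty)^n$. This contradicts Lemma~\ref{lem:sum}.\qed

\subsection{Algebraic criterion: Proof of Corollary \ref{cor:alg}}

Consider the finite graph on $\{1,\dots,n\}$ that has a $W_i$-arrow $k\to j$ whenever $(W_i)_{jk}=1$. The nonnegative matrix $(I_n+W_0)^{n-1}W_1$ fails to be nilpotent exactly when this graph has a closed walk containing a $W_1$-arrow. Equivalently, it has a cycle with distinct vertices containing such an arrow. By Theorem~\ref{thm:comb}, we must show that this happens exactly when $G_{P,B}$ has a closed walk.

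A closed walk in $G_{P,B}$ must contain a boundary arrow or a change of direction. So its indices form a closed walk with a $W_1$-arrow.

Conversely, take a cycle with a $W_1$-arrow. Declare its $W_1$-arrows $k\to j$ with $p_{jk}\not\equiv0$ to be boundary arrows, and all its other arrows to be interior. We have to choose positions in $(0,1)$ for the interior arrows. A vertex between two interior arrows imposes one strict inequality between their positions, and the other vertices impose nothing. These inequalities could be inconsistent only by forming a monotone closed chain. That would require all arrows to be interior and all directions to agree, which the $W_1$-arrow excludes. The solutions therefore form a nonempty open set. By density, it contains a point whose coordinates lie in the required sets $E_{jk}$. This point gives a cycle in $G_{P,B}$.\qed

\end{document}
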